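\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\newcommand{\pp}{\mathbf p}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal configurations of many Aharonov-Bohm poles]{Optimal configurations for Aharonov-Bohm operators with many poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
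We maximize an eigenvalue of an Aharonov-Bohm operator over the positions and the circulations of $N$ poles confined to a smooth compact set, the total circulation being prescribed modulo integers. As $N\to\infty$, the optimal value differs from the corresponding eigenvalue with a Dirichlet obstacle by a term of order $1/N$, whose coefficient is computed explicitly. Optimal configurations crystallize: the poles go to the boundary of the set, they become equally spaced with respect to the normal derivative of the limit eigenfunction, and their circulations become half-integer.

For an even number $N$ of poles coalescing at scale $\e$, the largest possible first eigenvalue is shown to be that of a circular hole of radius $4^{-1/N}\e$, up to $O(\e|\log\e|)$. In the disk, the regular polygon with half-integer circulations is the exact and unique maximizer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

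The subject of this paper is the optimization of Aharonov-Bohm eigenvalues with respect to a large number of poles. Let $\Omega\subset\R^2$ be open, bounded and connected. We write $D_r(x)$ for the open disk of center $x$ and radius $r$, and $D_r=D_r(0)$. For $a\in\R^2$ and $\rho\in\R$, let
\[
A_a^\rho(x):=\rho\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2}.
\]
A \emph{configuration} is a family $\cc=(a^j,\rho^j)_{j=1}^N$ of distinct poles $a^j\in\Omega$ and circulations $\rho^j\in\R$. We denote by $\lambda_1(\cc)\le\lambda_2(\cc)\le\cdots$ the eigenvalues of
\begin{equation}\label{eq:AB}
\begin{cases}
(i\nabla+\A_\cc)^2\psi=\lambda\psi,&\text{in }\Omega,\\
\psi=0,&\text{on }\partial\Omega,
\end{cases}
\qquad \A_\cc:=\sum_{j=1}^N A_{a^j}^{\rho^j}.
\end{equation}

The local behaviour of these eigenvalues as functions of the poles is by now well understood. Their continuity is proved in \cite{BNNNT,Lena}. Sharp expansions are available for one moving pole \cite{AF} and for two colliding poles \cite{AFHL,AFL}. Felli, Noris, Ognibene, and Siclari \cite{FNOS} treat any number of half-integer poles coalescing along given directions, by passing to an equivalent problem in a domain with straight cracks; other circulations are considered in \cite{FNS}.

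One of the main reasons for this analysis is the search for critical and extremal configurations, which in the half-integer case is tied to spectral minimal partitions \cite{HHO,NT}. Much less is known on this global question. For one hole, the first eigenvalue is largest when the circulation is a half-integer \cite{HHOO}. On the round sphere, two poles are best placed at antipodal points \cite{MPS}, and the lowest eigenvalue with many half-integer poles is studied from a topological viewpoint in \cite{TW}. We know of no previous case with more than two poles in which maximizing configurations have been identified, either exactly or asymptotically.

We consider here poles confined to a compact set $K\subset\Omega$, with free circulations whose sum is prescribed modulo $\Z$. The poles then form a magnetic cage, and $\lambda_n(\cc)$ cannot exceed the $n$-th eigenvalue $\mu$ of the problem in which $K$ is a Dirichlet obstacle. Suppose, to fix ideas, that $\mu$ is simple, with normalized eigenfunction $u$. We prove in Theorem \ref{t:main} that
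\begin{equation}\label{eq:intro}
\sup_\cc\lambda_n(\cc)=\mu-\frac{\log2}{\pi N}\bigg(\int_{\partial K}|\partial_\nu u|\,dS\bigg)^{2}+o\Big(\frac1N\Big)\quad\text{as }N\to\infty .
\end{equation}
Theorems \ref{t:cryst} and \ref{t:perfect} describe the optimal configurations down to the scale of the distance between neighbouring poles. In particular, half-integer circulations, which are an assumption in most of the literature, are here selected by the optimization. For a fixed number of poles we obtain the sharp bound on the eigenvalue variation in the coalescing regime of \cite{FNOS} (Theorem \ref{t:coal}), and the exact maximizers in the disk (Theorem \ref{t:disk}).

The upper bounds rest on a single construction. As in \cite{FNOS}, we remove the magnetic potential by cutting along segments issuing from the poles. If the cuts are joined together, a function vanishing on them is admissible whatever the single circulations are. We then transplant the harmonic function of a periodic comb to the irregular comb formed by the cuts, without increasing its energy. This step is a variant of Dubinin's dissymmetrization \cite{Dub,DubBook}, which shows that equally spaced radial slits are extremal for harmonic measure and capacity; the comparison between slit disks in Section \ref{sec:disk} is of that known type. What we add is a remainder which detects every misplaced pole and every circulation that is not a half-integer. The bound is attained because, for half-integer circulations, the periodic comb function solves the magnetic equation across the cuts.

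The number $(\log2)/\pi$ in \eqref{eq:intro} is the classical offset of a periodic comb, see e.g. \cite{BB}. A related shielding problem, for a cage of thin wires, is discussed in \cite{CHT}.

Our results stop short of the problem in which the poles range over all of $\Omega$, and they do not determine any minimal partition. We come back to these limitations in Section \ref{sec:remarks}.

\section{Statement of the main results}\label{sec:results}

Problem \eqref{eq:AB} is understood through the quadratic form
\[
q_\cc(\psi):=\int_\Omega|(i\nabla+\A_\cc)\psi|^2\,dx,
\]
on the completion $\mathcal H_\cc$ of $C_c^\infty(\Omega\setminus\{a^1,\dots,a^N\},\C)$ with respect to $q_\cc^{1/2}$. For $K\subset\Omega$ and $\varrho\in\R$, let $\mathcal C_N(K,\varrho)$ be the set of configurations of $N$ poles in $K$ such that $\sum_j\rho^j\in\varrho+\Z$.

\subsection{A large number of poles}\label{sec:large}
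Let $\omega$ be the interior of a smooth Jordan curve $\Sigma$, with $K:=\overline\omega\subset\Omega$. Let $G:=\Omega\setminus K$, and let $\nu$ be the unit normal to $\Sigma$ pointing into $G$. We fix $\varrho\in\R$ and an Aharonov-Bohm potential $A_0$ with poles in $\omega$ and total circulation in $\varrho+\Z$. The Dirichlet eigenvalues $\mu_1\le\mu_2\le\cdots$ of $(i\nabla+A_0)^2$ in $G$ do not depend on the choice of $A_0$. We fix $n$ such that
\[
n=1\quad\text{or}\quad\mu_{n-1}<\mu_n,
\]
we write $\mu:=\mu_n$, and we call $E$ the eigenspace of $\mu$, which may have any dimension. The quantity under study is
\[
\Lambda_N:=\sup\{\lambda_n(\cc):\cc\in\mathcal C_N(K,\varrho)\}.
\]
We define
\begin{equation}\label{eq:Phi}
\Phi:=\max\int_\Sigma\Big(\sum_k\alpha_k|\partial_\nu u_k|^2\Big)^{1/2}dS,
\end{equation}
where $(u_k)$ runs over the orthonormal bases of $E$, and $\alpha_k\ge0$ with $\sum_k\alpha_k=1$. Let $m$ be the integrand in \eqref{eq:Phi} at a maximum point. It is unique by strict concavity of the square root, and $\Phi>0$ by unique continuation. If $\mu$ is simple, then $m=|\partial_\nu u|$.

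\begin{theorem}\label{t:main}
As $N\to\infty$,
\[
\Lambda_N=\mu-\frac{\log2}{\pi}\,\frac{\Phi^2}{N}+o\Big(\frac1N\Big).
\]
If $m>0$ on $\Sigma$, the remainder is $O(N^{-2})$.
\end{theorem}

By Hopf's Lemma, $m>0$ when $n=1$ and $\varrho=0$.

To describe optimal configurations we use coordinates adapted to a smooth positive density $\widetilde m$ on $\Sigma$. Let $L:=\int_\Sigma\widetilde m\,dS$, and let $\gamma:\R/L\Z\to\Sigma\subset\C$ be a parametrization such that $i\gamma'=\nu/\widetilde m$. For a small fixed $t_0>0$, the map
\begin{equation}\label{eq:X}
X(s,t):=\gamma(s)+it\gamma'(s)-\tfrac{t^2}{2}\gamma''(s),\qquad s\in\R/L\Z,\ |t|\le t_0,
\end{equation}
is a diffeomorphism onto a neighbourhood of $\Sigma$ in $\Omega$ containing no pole of $A_0$. Given $\cc\in\mathcal C_N(K,\varrho)$, we write $a^j=X(s_j,-d_j)$ with $0\le d_j<t_0$ whenever this is possible. For the remaining poles we put $s_j=0$ and $d_j=t_0$. We label the poles so that $0\le s_1\le\dots\le s_N<L$, and we set
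\[
h:=\frac LN,\qquad s_{N+1}:=s_1+L,\qquad x_j:=\frac{s_{j+1}-s_j}{h}.
\]
The \emph{defect} of the configuration is
\begin{equation}\label{eq:defect}
\D(\cc):=\sum_{j=1}^N\min\Big\{1,\ |x_j-1|^3+\frac{d_j}{h}+\dist\big(\rho^j,\tfrac12+\Z\big)^2\Big\}.
\end{equation}
It vanishes exactly when the poles have half-integer circulations, lie on $\Sigma$, and split it into arcs of equal $\widetilde m$-measure. In the next two statements $\D$ is computed with $\widetilde m=m$.

\begin{theorem}\label{t:cryst}\quad
\begin{enumerate}[\rm(i)]
\item If $\cc_N\in\mathcal C_N(K,\varrho)$ and $\lambda_n(\cc_N)=\Lambda_N+o(1/N)$, then the measures $\frac1N\sum_j\delta_{(a^j,\rho^j)}$ converge weakly on $K\times\R/\Z$ to $(\Phi^{-1}m\,dS)\otimes\delta_{1/2}$.
\item If $m>0$ on $\Sigma$, there exists $C>0$ such that, for all $N$ and $\cc\in\mathcal C_N(K,\varrho)$,
\[
\D(\cc)\le C\big(1+N^2(\Lambda_N-\lambda_n(\cc))\big).
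\]
\end{enumerate}
\end{theorem}

Thus, if $m>0$, the number of poles of an optimal configuration which depart from the crystalline pattern by a given amount is bounded independently of $N$. In the following situation there are no such poles at all.

\begin{theorem}\label{t:perfect}
Let $n=1$, $\varrho=0$ and $A_0=0$, and assume that the first Dirichlet eigenvalue of $-\Delta$ in $\omega$ is larger than $\mu$. Let $u>0$ be the normalized first eigenfunction in $G$, and let $z\in H^1(G)$ solve
\begin{equation}\label{eq:z}
-\Delta z-\mu z=-\Phi u\ \text{ in }G,\qquad z=1\ \text{ on }\Sigma,\qquad z=0\ \text{ on }\partial\Omega,\qquad\int_Gzu\,dx=0.
\end{equation}
Then, as $N\to\infty$ along even integers,
\[
\Lambda_N=\mu-\frac{\log2}{\pi}\,\frac{\Phi^2}{N}+\Big(\frac{\Phi\log2}{\pi N}\Big)^2\int_G\big(|\nabla z|^2-\mu z^2\big)\,dx+o(N^{-2}).
\]
Moreover, $\D(\cc_N)\to0$ whenever $\cc_N\in\mathcal C_N(K,0)$ and $\lambda_1(\cc_N)=\Lambda_N+o(N^{-2})$.
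\end{theorem}

\subsection{A fixed number of poles}
Let $\pp_{N,r}$ be the configuration with poles $re^{2\pi ij/N}$, $j=1,\dots,N$, and all circulations equal to $\frac12$.

\begin{theorem}\label{t:coal}
Let $0\in\Omega$ and let $N\ge2$ be even. Let $\mu_\e$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega\setminus\overline{D_{4^{-1/N}\e}}$. Then, as $\e\to0^+$,
\[
\sup\big\{\lambda_1(\cc):\cc\in\mathcal C_N(\overline{D_\e},0)\big\}=\mu_\e+O(\e|\log\e|),
\]
and $\lambda_1(\pp_{N,\e})$ has the same expansion. If $\cc_\e\in\mathcal C_N(\overline{D_\e},0)$ and $\lambda_1(\cc_\e)=\mu_\e+o(|\log\e|^{-2})$, then, up to rotations, the points $a^j/\e$ converge to the $N$-th roots of unity, and $\dist(\rho^j,\frac12+\Z)\to0$ for all $j$.
\end{theorem}

The eigenvalue variation itself is of order $1/|\log\e|$, so Theorem \ref{t:coal} gives its maximal value to all logarithmic orders. In the disk no limit is needed.

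\begin{theorem}\label{t:disk}
Let $\Omega=D_1$. There exist $r_0>0$ and, for every $N\ge2$, a number $r_N\in[r_0,1-r_0]$ with the following property. Let $\cc$ be a configuration of $N$ poles and assume that either
\begin{enumerate}[\rm(i)]
\item $0<r<r_N$, $N$ is even, and $\cc\in\mathcal C_N(\overline{D_r},0)$, or
\item $r_N<r<1$ and the poles lie in $D_1\setminus D_r$, with arbitrary circulations.
\end{enumerate}
Then $\lambda_1(\cc)\le\lambda_1(\pp_{N,r})$. Equality holds if and only if the poles form a regular $N$-gon inscribed in $\partial D_r$ and all circulations are half-integers.
\end{theorem}

Section \ref{sec:prelim} contains the gauge transformation and the properties of the periodic comb. The transplantation to an irregular comb is carried out in Section \ref{sec:profile}. Theorems \ref{t:main}--\ref{t:perfect} are proved in Section \ref{sec:expansion}, Theorem \ref{t:coal} in Section \ref{sec:coal}, and Theorem \ref{t:disk} in Section \ref{sec:disk}. The letters $c$ and $C$ denote positive constants which may change from line to line.

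\section{Preliminaries}\label{sec:prelim}

\subsection{Gauge transformation}\label{sec:gauge}
Suppose that the total circulations of $\A_\cc$ and $A_0$ differ by an integer, and let $\Gamma$ be a compact connected set containing the poles of both. A loop in $\R^2\setminus\Gamma$ has the same winding number about all points of $\Gamma$, so the integral of $\A_\cc-A_0$ along it belongs to $2\pi\Z$. Hence there is a smooth single-valued function $e^{i\Theta}$ on $\R^2\setminus\Gamma$ with $\nabla\Theta=\A_\cc-A_0$, and
\begin{equation}\label{eq:gauge}
(i\nabla+\A_\cc)(e^{i\Theta}v)=e^{i\Theta}(i\nabla+A_0)v .
\end{equation}
If $A_0$ is bounded outside $\Gamma$, then $e^{i\Theta}v\in\mathcal H_\cc$ for all $v\in H^1_0(\Omega\setminus\Gamma)$.

Consider an arc of $\Gamma$ which has $a^j$ as a free end and carries no other pole. The two traces of $e^{i\Theta}$ on it differ by a constant factor $\vartheta_j=e^{\pm2\pi i\rho^j}$, the sign depending on the orientation. We have
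\begin{equation}\label{eq:theta}
|1+\vartheta_j|=2|\cos\pi\rho^j|\ge4\dist\big(\rho^j,\tfrac12+\Z\big).
\end{equation}

\subsection{Hardy inequality}
We shall use the diamagnetic inequality $|\nabla|\psi||\le|(i\nabla+\A_\cc)\psi|$. If $a^j$ is the only pole in $D_r(a^j)$ and $\rho^j=\frac12$, the Hardy inequality of \cite{LW} gives
\begin{equation}\label{eq:hardy}
\int_{D_r(a^j)}|\psi|^2\,dx\le4r^2\int_{D_r(a^j)}|(i\nabla+\A_\cc)\psi|^2\,dx .
\end{equation}

\begin{lemma}\label{l:inner}
The potential $A_0$ of Subsection \ref{sec:large} can be chosen so that the first Dirichlet eigenvalue of $(i\nabla+A_0)^2$ in $\omega$ is larger than $\mu$.
\end{lemma}

\begin{proof}
Take the closed squares of a grid of side $\ell$ which are contained in $\omega$. Put a pole of circulation $\frac12$ at the center of each, and adjust the total circulation with one more pole outside the squares. On each square, \eqref{eq:hardy} in the inscribed disk and the Poincar\'e inequality for $|\psi|$ give $\int|\psi|^2\le C\ell^2\int|(i\nabla+A_0)\psi|^2$. The rest of $\omega$ lies within distance $2\ell$ from $\Sigma$, where $\psi$ vanishes, so it contributes at most $C\ell^2\int_\omega|\nabla|\psi||^2$. The first eigenvalue is therefore at least $c\ell^{-2}$.
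\end{proof}

From now on $A_0$ is as in Lemma \ref{l:inner}. Under the assumptions of Theorem \ref{t:perfect}, the choice $A_0=0$ has this property.

\subsection{The periodic comb}
We compose the Green function of $\C\setminus[-1,1]$ with the exponential map:
\[
w(\sigma,\tau):=\log\big|\zeta+\sqrt{\zeta^2-1}\big|\ge0,\qquad\zeta=e^{\tau+i\sigma}.
\]
The function $w$ is continuous, and it is even and $\pi$-periodic in $\sigma$. It vanishes on the comb $S:=\pi\Z\times(-\infty,0]$ and is harmonic elsewhere. We also set
\[
b:=w-(\tau+\log2)\mathbf 1_{\{\tau>0\}},\qquad J(\sigma):=\int_\R|\partial_\sigma w(\sigma,\tau)|^2\,d\tau .
\]
Throughout the paper, the gradient of a function with jumps is taken pointwise, away from the jumps.

\begin{lemma}\label{l:comb}
Let $\xi$ denote the distance of $(\sigma,\tau)$ from $\pi\Z\times\{0\}$.
\begin{enumerate}[\rm(i)]
\item $|b|\le Ce^{-|\tau|}$, $|\nabla b|\le C(1+\xi^{-1/2})e^{-|\tau|}$ and $|D^2w|\le C(1+\xi^{-3/2})$. For $\tau\ge1$, $|b|+|\nabla b|\le Ce^{-2\tau}$.
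\item $\partial_\sigma w(0^\pm,\tau)=\pm(e^{-2\tau}-1)^{-1/2}$ for $\tau<0$. For all $\tau$, $\partial_\sigma w(\frac\pi2,\tau)=0$ and $\partial_\tau^2w(\frac\pi2,\tau)>0$.
\item $J(\sigma)\ge c(\frac\pi2-\sigma)^2$ for $0<\sigma<\frac\pi2$.
\item Let $M$ be a positive integer and let $f$ have compact support in $(\R/\pi M\Z)\times\R$. If $f$ is smooth up to each side of $S$, vanishes near the tips of $S$, and has opposite traces on the two sides, then
\[
\iint\nabla b\cdot\nabla f\,d\sigma\,d\tau=\int f(\sigma,0)\,d\sigma .
\]
\item $\int_0^\pi b(\sigma,\tau)\,d\sigma=0$ for $\tau>0$, and
\[
\int_0^\pi w(\sigma,0)\,d\sigma=\int_0^\pi\!\!\int_\R|\nabla b|^2\,d\tau\,d\sigma=\pi\log2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_\tau w-i\partial_\sigma w=\zeta/\sqrt{\zeta^2-1}$. Furthermore, $w=\log|2\zeta|+O(|\zeta|^{-2})$ at infinity, $w=|\im\arcsin\zeta|$ for $|\zeta|<1$, and $w(\frac\pi2,\tau)=\operatorname{arcsinh}e^\tau$. This gives (i) and (ii).

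Let $c_k$ be the Taylor coefficients of $(1-x)^{-1/2}$, so that $c_0=1$ and $0<c_k\le\frac12$ for $k\ge1$. For $0<\sigma<\frac\pi2$ and $\tau\le-1$, the bound $|\cos(2k+1)\sigma|\le(2k+1)\cos\sigma$ yields
\[
\partial_\sigma w=\sum_{k\ge0}c_ke^{(2k+1)\tau}\cos(2k+1)\sigma\ge\tfrac12e^\tau\cos\sigma ,
\]
and (iii) follows.

In (iv), the boundary terms on the two sides of $S$ cancel by (ii), so that $\iint\nabla w\cdot\nabla f=0$. It remains to subtract $\iint_{\{\tau>0\}}\partial_\tau f=-\int f(\sigma,0)\,d\sigma$.

For $\tau>0$, the mean of $b$ in $\sigma$ is affine in $\tau$ and tends to $0$, hence it vanishes. Letting $\tau\to0^+$ gives the integral of $w(\cdot,0)$. Finally, $f=w-\max\{\tau,0\}$ is bounded and continuous, vanishes on $S$, and satisfies $\nabla f=\nabla b$. By (i) the integration by parts in (iv) applies to this $f$, which completes the proof of (v).
\end{proof}

\section{A comparison profile for irregular combs}\label{sec:profile}

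In this section we work on the cylinder $(\R/\pi N\Z)\times\R$, and all constants are absolute. The data are points $\sigma_1\le\dots\le\sigma_N\le\sigma_{N+1}=\sigma_1+\pi N$, depths $y_j\in[0,\infty]$, and factors $\vartheta_j=e^{\pm2\pi i\rho^j}$. We put
\[
x_j:=\frac{\sigma_{j+1}-\sigma_j}{\pi},\qquad S_j:=\{\sigma_j\}\times(-\infty,-y_j],
\]
and we define $\D$ by \eqref{eq:defect} with $y_j/\pi$ in place of $d_j/h$.

Let $\dd(\sigma)$ be the distance from $\sigma$ to $\{\sigma_1,\dots,\sigma_N\}$, and let
\begin{equation}\label{eq:phi}
\phi:=F\circ\dd,\qquad F(r):=\frac1N\sum_{j=1}^N\min\Big\{r,\frac{\pi x_j}2\Big\}=\frac{|\{\dd\le r\}|}{2N}.
\end{equation}
Then $\phi(\sigma_j)=0$ and $|\phi'|\le1$. Since $2NF$ is the distribution function of $\dd$,
\begin{equation}\label{eq:equi}
\int_{\R/\pi N\Z}f(\phi(\sigma))\,d\sigma=2N\int_0^{\pi/2}f(\sigma)\,d\sigma
\end{equation}
for every integrable $f$. We set $b_\phi(\sigma,\tau):=b(\phi(\sigma),\tau)$. This function vanishes on $\{\sigma_j\}\times(-\infty,0]$ for all $j$.

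An \emph{admissible perturbation} is a finite sum of functions with compact support in $\{0<|\tau|<4\}$, each being of one of two kinds:
\begin{itemize}
\item a smooth function whose support meets no $S_j$;
\item a smooth function supported in a disk which meets a single $S_j$ and does not contain its tip, multiplied by $\vartheta_j$ on the left of $S_j$.
\end{itemize}

\begin{proposition}\label{p:profile}
There exists an admissible perturbation $P$ such that $\beta:=b_\phi+P$ satisfies
\begin{gather}
|\beta|\le Ce^{-|\tau|},\qquad\iint e^{|\tau|}|\nabla\beta|^2\le CN,\label{eq:decay}\\
\iint|\nabla\beta|^2\le\pi N\log2-c\,\D .\label{eq:gain}
\end{gather}
If $\D=0$, then $P=0$ and $\beta$ is a translate of $b$.
\end{proposition}

\begin{proof}
Let
\[
\D_-:=\sum_j(1-x_j)_+^3,\qquad\epsilon_0:=\frac1N\sum_j(1-x_j)_+,\qquad\epsilon_1:=\frac1N\#\{j:x_j\le\tfrac12\}.
\]
Then $N\epsilon_0^3\le\D_-$ and $N\epsilon_1^2\le N\epsilon_1\le8\D_-$.

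\smallskip\noindent\textbf{Step 1: short gaps.}
Almost everywhere we have
\[
1-\phi'^2\ge1-F'(\dd)=\tfrac1N\#\{j:\pi x_j/2\le\dd\}.
\]
By \eqref{eq:equi}, Lemma \ref{l:comb}(iii) and (v), and the inequality $F(r)\le r$,
\begin{equation}\label{eq:short}
\pi N\log2-\iint|\nabla b_\phi|^2=\int(1-\phi'^2)J(\phi)\,d\sigma
\ge2\sum_j\int_{F(\pi x_j/2)}^{\pi/2}J\,d\sigma\ge c\,\D_- .
\end{equation}

In the next two steps we use the following remark. If $|\iint\nabla b_\phi\cdot\nabla f|\ge\theta\|\nabla f\|_2$ with $0\le\theta\le1$, then adding to $b_\phi$ a suitable complex multiple of $f$, with Dirichlet norm $\theta$, lowers the energy by at least $\theta^2$. For functions with disjoint supports these gains add up.

\smallskip\noindent\textbf{Step 2: long gaps.}
Suppose that $x_j>1$. Let $y:=\min\{x_j-1,1\}$, let $\sigma_*$ be the midpoint of $(\sigma_j,\sigma_{j+1})$, and take
\[
f(\sigma,\tau)=\chi\Big(\frac{\sigma-\sigma_*}{y}\Big)\chi(\tau-2),
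\]
where $\chi\in C_c^\infty(-1,1)$ is fixed, nonnegative and nonzero. Then $\|\nabla f\|_2$ is comparable to $y^{-1/2}$.

On the support of $f$ we have $\dd\ge\frac\pi2$, so $\phi\ge F(\frac\pi2)=\frac\pi2(1-\epsilon_0)$. By Lemma \ref{l:comb}(ii), on this set $|\partial_\sigma b_\phi|\le C\epsilon_0$ and $\partial_\tau^2b_\phi\ge c-C\epsilon_0$. An integration by parts in $\tau$ gives
\[
\Big|\iint\nabla b_\phi\cdot\nabla f\Big|\ge cy-C\epsilon_0 .
\]
The gain is at least $cy(cy-C\epsilon_0)_+^2$, and hence at least $cy^3-C\epsilon_0^3$.

\smallskip\noindent\textbf{Step 3: depths and circulations.}
Suppose that $x_{j-1},x_j>\frac12$. For $|\sigma-\sigma_j|<\frac\pi4$ we have $\dd=|\sigma-\sigma_j|$, and $1-\epsilon_1\le F'\le1$ on $(0,\frac\pi4)$. For $0<y\le1$, let $\Delta_y$ be the disk of center $(\sigma_j,-y)$ and radius $y/2$. By Lemma \ref{l:comb}(i),
\[
|\nabla b_\phi(\sigma,\tau)-\nabla w(\sigma-\sigma_j,\tau)|\le C\epsilon_1y^{-1/2}\quad\text{in }\Delta_y .
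\]
Let $f_y\in C_c^\infty(\Delta_y)$ be a rescaled copy of a fixed nonnegative radial bump function. For $|\vartheta|=1$, let $f$ equal $f_y$ where $\sigma>\sigma_j$ and $\vartheta f_y$ where $\sigma<\sigma_j$. Integrating by parts in the two half-disks we obtain
\[
\iint\nabla b_\phi\cdot\nabla f=-(1+\vartheta)\int\frac{f_y(\sigma_j,\tau)}{(e^{-2\tau}-1)^{1/2}}\,d\tau+O(\epsilon_1).
\]
The last integral is at least $cy^{1/2}$, and $\|\nabla f\|_2$ is a constant. The gain is therefore at least $cy|1+\vartheta|^2-C\epsilon_1^2$.

We use this in two ways. If $y_j>0$, we take $y=\frac12\min\{y_j,\frac12\}$ and $\vartheta=1$; this disk does not meet $S_j$. If $y_j<\frac12$, we also take $y=1$ and $\vartheta=\vartheta_j$. The two disks are disjoint. By \eqref{eq:theta}, together they give a gain of at least
\[
c\min\big\{1,\ y_j+\dist(\rho^j,\tfrac12+\Z)^2\big\}-C\epsilon_1^2 .
\]

\smallskip\noindent\textbf{Step 4: conclusion.}
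Let $P$ be the sum of the multiples chosen in Steps 2 and 3. Their supports are disjoint and $P$ is admissible. At most $2N\epsilon_1\le16\D_-$ indices were left out in Step 3. The total gain due to $P$ is thus at least $\max\{0,c\D-C\D_-\}$, and \eqref{eq:gain} follows from \eqref{eq:short}. Since $|P|\le C$ and $\|\nabla P\|_2^2\le3N$, the bounds \eqref{eq:decay} follow from Lemma \ref{l:comb}(i) and \eqref{eq:equi}.
\end{proof}

\begin{remark}\label{r:weak}
Since $\sum_jx_j=N$, we have
\begin{equation}\label{eq:l1}
\frac1N\sum_j|x_j-1|=2\epsilon_0\le2(\D/N)^{1/3}.
\end{equation}
Moreover $0\le\dd-\phi\le\frac\pi2\epsilon_0$ where $\dd\le\frac\pi2$. As $w(\cdot,0)$ is $\frac12$-H\"older continuous,
\[
\int_{\sigma_j}^{\sigma_{j+1}}\big(w(\phi,0)-\log2\big)\,d\sigma=O\big(\epsilon_0^{1/2}+|x_j-1|\big).
\]
Consequently, if $N\to\infty$ and $\D/N\to0$, the functions $s\mapsto w(\phi(\pi Ns),0)$ converge weakly to $\log2$ in $L^2(\R/\Z)$.
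\end{remark}

\section{Asymptotic expansion of the optimal eigenvalue}\label{sec:expansion}

We use the coordinates \eqref{eq:X} with
\[
\widetilde m:=\sqrt{m^2+\delta^2},
\]
where $\delta\in(0,1]$ is fixed; if $m>0$ we also allow $\delta=0$. Then $\Phi\le L\le\Phi+\delta|\Sigma|$ and $ds=\widetilde m\,dS$. We put
\[
\kappa:=\frac{h\log2}{\pi}.
\]
In this section $N$ is large. Unless otherwise stated, constants may depend on $\delta$, but not on $N$ or on the configuration. Since $\partial_tX=i\partial_sX+O(t^2)$, the coordinates are conformal up to second order:
\begin{equation}\label{eq:conf}
\nabla f_1\cdot\nabla f_2\,dx=\big(I+O(t^2)\big)\nabla_{s,t}f_1\cdot\nabla_{s,t}f_2\,ds\,dt .
\end{equation}

\subsection{Test functions}
Let $\cc\in\mathcal C_N(K,\varrho)$. Let $\Gamma$ be the union of $K\setminus X(\{t>-t_0\})$ and of the arcs $X(\{s_j\}\times[-t_0,-d_j])$, and let $e^{i\Theta}$ be as in Subsection \ref{sec:gauge}. We apply Proposition \ref{p:profile} with $\sigma_j=\pi s_j/h$ and $y_j=\pi d_j/h$. The signs in $\vartheta_j$ are chosen so that admissible perturbations become smooth after multiplication by $e^{i\Theta}$. We define
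\[
B(s,t):=\frac h\pi\,\beta\Big(\frac{\pi s}h,\frac{\pi t}h\Big),\qquad\mathsf w(s):=w\Big(\phi\Big(\frac{\pi s}h\Big),0\Big).
\]
By \eqref{eq:gain}, \eqref{eq:equi} and Lemma \ref{l:comb}(v),
\begin{equation}\label{eq:B1}
\iint|\nabla B|^2\le\kappa L-c_*h^2\D(\cc),\qquad\frac h\pi\int\mathsf w\,ds=\kappa L,
\end{equation}
with an absolute constant $c_*>0$. By \eqref{eq:decay},
\begin{equation}\label{eq:B2}
|B|\le Che^{-|t|/h},\qquad\iint e^{|t|/h}|\nabla B|^2\le Ch,\qquad\iint|\nabla B|\le Ch .
\end{equation}

Let $u\in E$ with $\|u\|_2=1$, and let $g(s):=(\partial_\nu u/\widetilde m)(\gamma(s))$. We fix $\eta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. Let $z$ be the restriction of $g(s)\eta(t)$ to $G$, except in Subsection \ref{sec:third}, where $z$ is given by \eqref{eq:z}. Extending $u$ and $z$ by zero in $K$, we set
\begin{equation}\label{eq:v}
v=v[u]:=u+\kappa z+g\eta B .
\end{equation}
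The jumps of the last two terms across $\Sigma$ cancel, and $v=\frac h\pi g\,\mathsf w$ on $\Sigma$. Apart from the contribution of $P$, the function $v$ belongs to $H^1_0(\Omega\setminus\Gamma)$. Hence $e^{i\Theta}v\in\mathcal H_\cc$. We also note that $\|v-u\|_2=O(h)$.

Let
\[
Q(f_1,f_2):=\int_{\Omega\setminus\Gamma}\Big((i\nabla+A_0)f_1\cdot\overline{(i\nabla+A_0)f_2}-\mu f_1\overline{f_2}\Big)dx,\qquad Q(f):=Q(f,f).
\]
By \eqref{eq:gauge}, $Q(v)=q_\cc(e^{i\Theta}v)-\mu\|v\|_2^2$. If $f$ is of class $H^1$ in $G$ and vanishes on $\partial\Omega$, then
\begin{equation}\label{eq:green}
Q(u,f)=-\int_\Sigma\partial_\nu u\,\overline f\,dS=-\int g\,\overline f\,ds .
\end{equation}
Therefore
\begin{equation}\label{eq:Qexact}
Q(v)=-\frac{2h}\pi\int|g|^2\mathsf w\,ds+Q(g\eta B)+2\kappa\re Q(z,g\eta B)+\kappa^2Q(z).
\end{equation}
By \eqref{eq:conf} and \eqref{eq:B2}, we have $Q(z,g\eta B)=O(h)$ and $Q(g\eta B)=\iint|g|^2|\nabla B|^2+O(h^2)$. Thus
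\begin{equation}\label{eq:Qv}
Q(v)=\iint|g|^2|\nabla B|^2\,ds\,dt-\frac{2h}\pi\int|g|^2\mathsf w\,ds+O(h^2).
\end{equation}
In particular $Q(v)=O(h)$.

\subsection{The upper bound}

\begin{proposition}\label{p:upper}
For every $\cc\in\mathcal C_N(K,\varrho)$,
\[
\lambda_n(\cc)\le\mu-\kappa L-c_*h^2\D(\cc)+C_*\delta h+Ch^2,
\]
where $c_*$ and $C_*$ do not depend on $\delta$.
\end{proposition}

\begin{proof}
Let $E_-$ be the span of the first $n-1$ eigenfunctions in $G$. For $f\in E_-$ we have $Q(f)\le-c\|f\|_2^2$. By \eqref{eq:B2}, both $Q(f,v)=Q(f,v-u)$ and $(f,v)_{L^2}$ are $O(h)\|f\|_2$. Let $\theta:=Q(v)+C_1h^2$. Since $\theta=O(h)$ and $\|v\|_2^2=1+O(h)$, for $\alpha\in\C$ and $h$ small we obtain
\[
Q(f+\alpha v)-\theta\|f+\alpha v\|_2^2\le-\tfrac c2\|f\|_2^2+Ch|\alpha|\,\|f\|_2-(C_1-C)h^2|\alpha|^2,
\]
with $C$ independent of $C_1$. The right-hand side is nonpositive if $C_1$ is large. The space $E_-+\C v$ has dimension $n$, so the min-max principle yields
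\begin{equation}\label{eq:minmax}
\lambda_n(\cc)\le\mu+Q(v[u])+Ch^2 .
\end{equation}

Now let $(u_k)$ and $(\alpha_k)$ be optimal in \eqref{eq:Phi}, and let $g_k$ correspond to $u_k$. Then
\[
\sum_k\alpha_k|g_k|^2=\frac{m^2}{\widetilde m^2}\le1,\qquad\int\Big(1-\frac{m^2}{\widetilde m^2}\Big)ds=\int_\Sigma\frac{\delta^2}{\widetilde m}\,dS\le\delta|\Sigma| .
\]
We average \eqref{eq:minmax} for $u=u_k$ with weights $\alpha_k$. Since $\mathsf w$ is bounded by an absolute constant, \eqref{eq:Qv} and \eqref{eq:B1} give the claim.
\end{proof}

\subsection{The lower bound}
Let $M$ be a large even integer. In this subsection $h=L/M$, and $\cc$ consists of the poles of $A_0$ together with poles of circulation $\frac12$ at the points $\gamma(jh)$, $j=1,\dots,M$. The total circulation belongs to $\varrho+\Z$. We define $\Gamma$, $B$ and $v[u]$ as above, using only these $M$ poles for the arcs and for the profile. Thus $\beta=b$, and $u\mapsto v[u]$ is a linear map on $E$.

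For $\psi\in\mathcal H_\cc$ and $|t|\le t_0$ we have
\begin{equation}\label{eq:trace}
\int|\psi(X(s,t))|^2\,ds\le C(h+|t|)\,q_\cc(\psi).
\end{equation}
Indeed, let $R_j$ be the coordinate square of side $h$ centered at $(jh,0)$. The trace and Poincar\'e inequalities for $|\psi|$ give
\[
\int_{R_j\cap\{t=0\}}|\psi|^2\le Ch\int_{R_j}|\nabla|\psi||^2+\frac Ch\int_{D_{ch}(\gamma(jh))}|\psi|^2 .
\]
Using \eqref{eq:hardy} and summing over $j$ we get \eqref{eq:trace} for $t=0$. The general case follows by integrating $\partial_t|\psi|$.

Let $\mathcal H_\cc^\perp$ be the subspace of $\mathcal H_\cc$ which is $L^2$-orthogonal to $e^{i\Theta}(E_-\oplus E)$.

\begin{lemma}\label{l:coercive}
For $M$ large, $q_\cc(\psi)-\mu\|\psi\|_2^2\ge c\,q_\cc(\psi)$ for all $\psi\in\mathcal H_\cc^\perp$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $M\to\infty$, there are $\psi_M\in\mathcal H_\cc^\perp$ with $q_\cc(\psi_M)=1$ and $\mu\|\psi_M\|_2^2\ge1-o(1)$. The potential $\A_\cc$ is gauge equivalent to $A_0$ in $G$ and, separately, in the simply connected set $\omega$. After these changes of gauge, a subsequence of the restrictions converges weakly in the energy spaces of $A_0$ to functions $f_+$ on $G$ and $f_-$ on $\omega$. The convergence is strong in $L^2$, because $|\psi_M|$ is bounded in $H^1_0(\Omega)$.

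By \eqref{eq:trace}, both limits vanish on $\Sigma$. Moreover $f_+$ is orthogonal to $E_-\oplus E$. By Lemma \ref{l:inner} and lower semicontinuity, there is $\mu'>\mu$ with $\mu'(\|f_+\|_2^2+\|f_-\|_2^2)\le1$. This contradicts $\mu(\|f_+\|_2^2+\|f_-\|_2^2)\ge1$.
\end{proof}

\begin{lemma}\label{l:residual}
If $\psi\in\mathcal H_\cc$ and $f=e^{-i\Theta}\psi$, then
\[
|Q(u+g\eta B,f)|\le Ch^{3/2}\,\|u\|_2\,q_\cc(\psi)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|_2=q_\cc(\psi)=1$ and that $\psi$ is smooth and vanishes near the poles. By \eqref{eq:conf}, the difference between $Q(g\eta B,f)$ and $\iint\nabla B\cdot\nabla(g\eta\overline f)$ is bounded by
\[
C\iint_{\{|t|<t_0\}}\Big(\big(|B|+t^2|\nabla B|\big)\big(|\nabla f|+|f|\big)+|\nabla B|\,|f|\Big)ds\,dt .
\]
The first product contributes $O(h^{3/2})$ by \eqref{eq:B2}. So does the second, since \eqref{eq:trace} gives $\iint e^{-|t|/h}|f|^2\le Ch^2$.

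The circulations on $\Sigma$ being $\frac12$, the function $f$ has opposite traces on the two sides of each arc. By Lemma \ref{l:comb}(iv),
\[
\iint\nabla B\cdot\nabla(g\eta\overline f)=\int_{\{t=0\}}g\overline f\,ds,
\]
and this term cancels with \eqref{eq:green}.
\end{proof}

\begin{proposition}\label{p:lower}
For the configuration above, $\lambda_n(\cc)\ge\mu-\kappa\Phi-Ch^2$.
\end{proposition}

\begin{proof}
Let $u\in E$ and $\theta>0$. Diagonalizing a nonnegative operator on $E$, we deduce from \eqref{eq:Phi} that
\[
\int_\Sigma\big(m^2+\theta|\partial_\nu u|^2\big)^{1/2}dS\le\Phi\big(1+\theta\|u\|_2^2\big)^{1/2}.
\]
We subtract $\Phi$, divide by $\theta$ and let $\theta\to0^+$. Fatou's Lemma and $\widetilde m\ge m$ give
\[
\int|g|^2\,ds=\int_\Sigma\frac{|\partial_\nu u|^2}{\widetilde m}\,dS\le\Phi\|u\|_2^2 .
\]
Now $B$ and $\mathsf w$ are $h$-periodic in $s$, and $g$ is smooth. Hence \eqref{eq:Qv} and Lemma \ref{l:comb}(v) yield
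\[
Q(v[u])=-\kappa\int|g|^2\,ds+O(h^2)\|u\|_2^2\ge-(\kappa\Phi+Ch^2)\|u\|_2^2 .
\]

Consider the functions $\Psi=e^{i\Theta}v[u]+\psi$ with $u\in E$ and $\psi\in\mathcal H_\cc^\perp$. Since $\|v[u]-u\|_2\le Ch\|u\|_2$, they form a subspace of codimension $n-1$ of $\mathcal H_\cc$, and $\|\Psi\|_2\ge(1-Ch)\|u\|_2$. By Lemma \ref{l:residual} and $\kappa=O(h)$,
\[
|Q(v[u],e^{-i\Theta}\psi)|\le Ch\|u\|_2\,q_\cc(\psi)^{1/2}.
\]
Together with Lemma \ref{l:coercive}, this gives
\[
q_\cc(\Psi)-\mu\|\Psi\|_2^2\ge Q(v[u])-Ch^2\|u\|_2^2\ge-(\kappa\Phi+Ch^2)\|\Psi\|_2^2 .
\]
The max-min principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $N_0$ be the number of poles of $A_0$, and let $M$ be the even number among $N-N_0$ and $N-N_0-1$. In the second case we add a pole with zero circulation, which does not change the operator. Propositions \ref{p:upper} and \ref{p:lower} give
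\[
-\frac{\log2}\pi\,\frac{L\Phi}N-\frac C{N^2}\le\Lambda_N-\mu\le-\frac{\log2}\pi\,\frac{L^2}N+\frac{C_*\delta L}N+\frac C{N^2}.
\]
If $m>0$ we take $\delta=0$, so that $L=\Phi$. In general we multiply by $N$ and let first $N\to\infty$ and then $\delta\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cryst}]
For large $N$, claim (ii) follows from Proposition \ref{p:upper} with $\delta=0$ and Theorem \ref{t:main}. For bounded $N$ it is trivial, as $\D\le N$.

To prove (i), fix $\delta>0$ and compute $\D$ with the corresponding $\widetilde m$. Since $L\ge\Phi$, Proposition \ref{p:upper} and Theorem \ref{t:main} give
\[
\limsup_{N\to\infty}\frac{\D(\cc_N)}N\le\frac{C_*\delta}{c_*\Phi}.
\]
By \eqref{eq:l1}, the proportion of the points $\gamma(s_j)$ lying in any arc of $\Sigma$ differs from the measure of that arc for $L^{-1}\widetilde m\,dS$ by at most an absolute multiple of $(\D/N)^{1/3}+1/N$. All but at most $\D$ poles satisfy $d_j\le h$, and hence $|a^j-\gamma(s_j)|\le Ch$. Finally, the mean of $\dist(\rho^j,\frac12+\Z)^2$ is at most $\D/N$. Claim (i) follows by letting $N\to\infty$ and then $\delta\to0^+$.
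\end{proof}

\subsection{The third term}\label{sec:third}

\begin{proof}[Proof of Theorem \ref{t:perfect}]
Here $A_0=0$ and $\delta=0$, so that $L=\Phi$ and $g=1$. By \eqref{eq:green} and the Fredholm alternative, problem \eqref{eq:z} has a unique solution $z$, which is smooth up to $\Sigma$. We use it in \eqref{eq:v}. Since $z$ is orthogonal to $u$, both $\|v\|_2$ and $(v,u)_{L^2}$ are equal to $1+O(h^2)$.

By \eqref{eq:conf}, \eqref{eq:B2} and an integration by parts,
\[
Q(\eta B)=\iint|\nabla B|^2+O(h^3),\qquad Q(z,\eta B)=-\frac h\pi\int\frac{\partial_\nu z}m\,(\mathsf w-\log2)\,ds+O(h^2).
\]
Along any sequence of configurations with bounded defect, the last integral tends to $0$ by Remark \ref{r:weak}. In that case \eqref{eq:Qexact} becomes
\begin{equation}\label{eq:third}
Q(v)=\iint|\nabla B|^2-2\kappa\Phi+\kappa^2Q(z)+o(h^2).
\end{equation}

If $\lambda_1(\cc_N)=\Lambda_N+o(N^{-2})$, the defect is bounded by Theorem \ref{t:cryst}(ii). Then \eqref{eq:third} and \eqref{eq:B1} give
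\begin{equation}\label{eq:third-up}
\lambda_1(\cc_N)\le\mu-\kappa\Phi+\kappa^2Q(z)-c_*h^2\D(\cc_N)+o(h^2).
\end{equation}

For the reverse inequality, we take the configuration $\cc$ of the previous subsection with $M=N$, for which $\iint|\nabla B|^2=\kappa\Phi$. If $\psi\in\mathcal H_\cc^\perp$ and $f=e^{-i\Theta}\psi$, then \eqref{eq:z} and \eqref{eq:trace} give
\[
|Q(z,f)|=\Big|\int_\Sigma\partial_\nu z\,\overline f\,dS\Big|\le Ch^{1/2}q_\cc(\psi)^{1/2}.
\]
With Lemma \ref{l:residual} we get $|Q(v,f)|\le Ch^{3/2}q_\cc(\psi)^{1/2}$. The last part of the proof of Proposition \ref{p:lower} now yields
\[
\Lambda_N\ge\lambda_1(\cc)\ge\mu+Q(v)-Ch^3=\mu-\kappa\Phi+\kappa^2Q(z)+o(h^2).
\]
Comparing with \eqref{eq:third-up} we obtain both the expansion and $\D(\cc_N)\to0$.
\end{proof}

\section{The case of coalescing poles}\label{sec:coal}

In this section $N$ is even and fixed. We set
\[
\e':=4^{-1/N}\e,\qquad r:=\sqrt\e,\qquad V_0(x):=\max\{0,\log(|x|/\e')\}.
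\]
Let $U>0$ be the normalized eigenfunction associated with $\mu_\e$, extended by zero. As $\e\to0^+$, the pair $(\mu_\e,U)$ converges to the first Dirichlet eigenpair of $\Omega$, and $U$ is uniformly bounded.

\begin{lemma}\label{l:U}
There exist $R>0$ and numbers $\alpha=\alpha_\e$, comparable to $1/|\log\e|$, such that $|U-\alpha V_0|\le C|x|$ in $D_R$.
\end{lemma}

\begin{proof}
Let $\overline U(\xi)$ be the mean of $U$ on $\partial D_\xi$, and let $\alpha:=\e'\overline U'(\e')$. From $(\xi\overline U')'=-\mu_\e\xi\overline U$ and $\overline U(\e')=0$ we get
\[
|\overline U(\xi)-\alpha\log(\xi/\e')|\le C\xi^2 .
\]
Taking $\xi$ small and fixed shows that $\alpha$ is comparable to $1/|\log\e|$.

Fix $R$ so small that $D_{2R}\subset\Omega$ and $R\sqrt{\mu_\e}<1$. For a unit vector $e$, let $x^*$ be the reflection of $x$ across $e^\perp$. The function $U(x)-U(x^*)$ solves the eigenvalue equation in the half-annulus $\{\e'<|x|<R,\ x\cdot e>0\}$. By interior gradient estimates, its modulus is at most $C\sin(\sqrt{\mu_\e}\,x\cdot e)$ on the outer arc, and it vanishes on the rest of the boundary. The maximum principle extends this bound to the half-annulus. As $e$ is arbitrary, $|U(x)-\overline U(|x|)|\le C|x|$.
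\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coal}]
Let $\cc\in\mathcal C_N(\overline{D_\e},0)$. Let $\Gamma$ be the union of the segments joining the poles to the origin, and let $A_0=0$. We use the conformal coordinates
\[
\sigma=\frac N2\arg x,\qquad\tau=\frac N2\log\frac{|x|}\e .
\]
The poles have coordinates $(\sigma_j,-y_j)$; a pole at the origin is given $\sigma_j=0$ and $y_j=\infty$. With $\beta$ as in Proposition \ref{p:profile}, let
\[
V:=\frac2N\Big(\beta+(\tau+\log2)\mathbf 1_{\{\tau>0\}}\Big).
\]
We have $\frac2N(\tau+\log2)=\log(|x|/\e')$, and $e^{-2\tau}\le\e$ for $|x|\ge r$. Hence Lemma \ref{l:comb}(i) gives
\begin{equation}\label{eq:VV0}
|V-V_0|+r|\nabla(V-V_0)|\le C\e\quad\text{in }D_{2r}\setminus D_r .
\end{equation}
By \eqref{eq:equi} and Lemma \ref{l:comb}(v), the integral of $\partial_\tau\beta$ over $\{0<\tau<T\}$ vanishes for $T\ge4$. Therefore \eqref{eq:gain} yields
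\begin{equation}\label{eq:VE}
\int_{D_r}|\nabla V|^2\,dx\le2\pi\log\frac r{\e'}-c\,\D=\int_{D_r}|\nabla V_0|^2\,dx-c\,\D .
\end{equation}
For $\cc=\pp_{N,\e}$ equality holds up to $O(\e)$.

Let $\eta$ be a standard cut-off function equal to $1$ in $D_r$ and supported in $D_{2r}$. We define
\[
v:=(1-\eta)U+\eta\alpha V,\qquad v_0:=(1-\eta)U+\eta\alpha V_0,\qquad Q(f):=\int_\Omega\big(|\nabla f|^2-\mu_\e|f|^2\big)dx .
\]
Then $e^{i\Theta}v\in\mathcal H_\cc$. Since $\alpha V$ and $\alpha V_0$ are bounded in $D_{2r}$, we have $\|v\|_2^2=1+O(\e)$.

The function $U-\alpha V_0$ vanishes on $\overline{D_{\e'}}$ and has bounded Laplacian outside. By Lemma \ref{l:U} and the Caccioppoli inequality, $\|v_0-U\|_{H^1}\le Cr$. As $v_0$ vanishes on $\overline{D_{\e'}}$, it follows that $Q(v_0)=Q(v_0-U)=O(\e)$. From \eqref{eq:VV0} and \eqref{eq:VE} we get $Q(v)\le Q(v_0)-c\alpha^2\D+C\e$, and hence
\begin{equation}\label{eq:coal-up}
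\lambda_1(\cc)\le\mu_\e-\frac{c\,\D}{|\log\e|^2}+C\e .
\end{equation}
This proves the upper bound. It also shows that $\D(\cc_\e)\to0$ under the assumption of the last claim, which is thereby proved.

Now let $\cc=\pp_{N,\e}$, so that $Q(v)=O(\e)$. By Lemma \ref{l:comb}(ii), $e^{i\Theta}V$ is a weak solution of the homogeneous magnetic equation in $D_{2r}$. Hence $((i\nabla+\A_\cc)^2-\mu_\e)(e^{i\Theta}v)$ is supported in $D_{2r}$. It is bounded by $C/r$, by Lemma \ref{l:U}, \eqref{eq:VV0} and interior gradient estimates. Its pairing with any $\psi\in\mathcal H_\cc$ is therefore at most
\begin{equation}\label{eq:coal-res}
\frac Cr\int_{D_{2r}}|\psi|\,dx\le Cr|\log r|^{1/2}q_\cc(\psi)^{1/2}.
\end{equation}

Since $\A_\cc$ is a pure gauge outside $\overline{D_\e}$, the diamagnetic inequality and compactness show that $\liminf_{\e\to0}\lambda_2(\cc)$ is at least the second Dirichlet eigenvalue of $\Omega$; see also \cite{Lena}. We write $e^{i\Theta}v=\Psi+\psi$, where $\Psi$ is a first eigenfunction and $\psi$ is orthogonal to it. Then \eqref{eq:coal-res} gives
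\[
c\,q_\cc(\psi)\le q_\cc(\psi)-\mu_\e\|\psi\|_2^2\le Cr|\log r|^{1/2}q_\cc(\psi)^{1/2},
\]
so that $q_\cc(\psi)=O(\e|\log\e|)$. We conclude that $\|\Psi\|_2\to1$ and
\[
(\lambda_1(\cc)-\mu_\e)\|\Psi\|_2^2=Q(v)+O(\e|\log\e|)=O(\e|\log\e|).\qedhere
\]
\end{proof}

\section{The case of the disk}\label{sec:disk}

Let $\mu_N^{\rm in}(r)$ be the first Dirichlet eigenvalue of $-\Delta$ in $D_1$ slit along the radial segments from the poles of $\pp_{N,r}$ to the origin. Let $\mu_N^{\rm out}(r)$ be the analogous eigenvalue with radial slits from the poles to $\partial D_1$. The first is increasing and the second is decreasing in $r$. We define
\[
r_N:=\sup\{r\in(0,1):\mu_N^{\rm in}(r)\le\mu_N^{\rm out}(r)\}.
\]

\begin{lemma}\label{l:disk}
For all $N\ge2$ and $r\in(0,1)$,
\[
\lambda_1(\pp_{N,r})\ge\min\{\mu_N^{\rm in}(r),\mu_N^{\rm out}(r)\}.
\]
Moreover $r_0\le r_N\le1-r_0$ for an absolute constant $r_0>0$.
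\end{lemma}

\begin{proof}
Let $\psi$ be smooth with compact support away from the poles. The sector $\{|\arg x|<\pi/N\}$ contains one pole. Outside the segment $[0,r]$ the potential can be removed in this sector, and $\psi$ becomes a function $f$ with opposite traces on the segment.

We split $f$ into its even and odd parts with respect to the axis of the sector. They are orthogonal both in $L^2$ and for the Dirichlet integral. The even part vanishes on $[0,r]$ and the odd part on $[r,1]$. Restricting each part to a half-sector and reflecting evenly, we obtain test functions for $\mu_N^{\rm in}(r)$ and $\mu_N^{\rm out}(r)$, respectively. Summing over the $N$ sectors proves the first claim.

The slit eigenfunctions are $2\pi/N$-periodic in the angle. Stretching the angle by the factor $N/2$ shows that $\mu_N^{\rm in}\ge\mu_2^{\rm in}$ and $\mu_N^{\rm out}\ge\mu_2^{\rm out}$. Both $\mu_2^{\rm in}(\frac12)$ and $\mu_2^{\rm out}(\frac12)$ exceed the first eigenvalue $\mu_0$ of $D_1$. On the other hand, $\mu_N^{\rm in}(r)$ is at most the first eigenvalue of $D_1\setminus\overline{D_r}$, which tends to $\mu_0$ as $r\to0^+$, and $\mu_N^{\rm out}(r)\le\mu_0/r^2$. The second claim follows.
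\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disk}]
In case (i), let $\Gamma$ consist of the radial segments from the poles of $\cc$ to the origin, and let $\mu_*:=\mu_N^{\rm in}(r)$. In case (ii), let $\Gamma$ consist of the radial segments from the poles to $\partial D_1$, and let $\mu_*:=\mu_N^{\rm out}(r)$. In both cases \eqref{eq:gauge} holds in $D_1\setminus\Gamma$ with $A_0=0$; in case (ii) this is because $D_1\setminus\Gamma$ is simply connected. By Lemma \ref{l:disk}, $\mu_*\le\lambda_1(\pp_{N,r})$.

Let $f(\xi,\theta)$ be the positive eigenfunction associated with $\mu_*$, in polar coordinates. It is even and $2\pi/N$-periodic in $\theta$. We define $\phi$ by \eqref{eq:phi} with $\sigma_j=\frac N2\arg a^j$, taking $\sigma_j=0$ for a pole at the origin, and we set
\[
v(\xi,\theta):=f\Big(\xi,\frac2N\,\phi\Big(\frac{N\theta}2\Big)\Big).
\]
Then $v\in H^1_0(D_1\setminus\Gamma)$. By \eqref{eq:equi}, the functions $v$ and $f$ have the same $L^2$ norm and the same radial energy. Since $|\phi'|\le1$, the angular energy of $v$ is at most that of $f$. Hence
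\[
\lambda_1(\cc)\le\mu_*\le\lambda_1(\pp_{N,r}).
\]

Suppose that equality holds. The function $f$ is real analytic in the slit disk and is not radial, so $\partial_\theta f\ne0$ almost everywhere. Thus $|\phi'|=1$ almost everywhere, which means that all the gaps $x_j$ are equal. Up to a rotation, $v=f$.

Furthermore $e^{i\Theta}f$ minimizes the Rayleigh quotient, so it is smooth away from the poles. By symmetry and Hopf's Lemma, the inner normal derivatives of $f$ on the two sides of a slit are equal and nonzero. The traces of $e^{i\Theta}$ must then be opposite at every interior point of the $j$-th slit other than $a^j$. Consequently the slit is contained in $\Gamma$ and $\vartheta_j=-1$, that is, $|a^j|=r$ and $\rho^j\in\frac12+\Z$.

The converse follows from rotation and gauge invariance.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The asymptotics of Theorem \ref{t:main} does not change if only half-integer circulations are allowed, as in \cite{FNOS}. In that case $\varrho=0$ for $N$ even and $\varrho=\frac12$ for $N$ odd. The additional pole in Lemma \ref{l:inner} then either has half-integer circulation or can be omitted, and $N-N_0$ is even. Hence the configuration of Proposition \ref{p:lower} belongs to the restricted class.

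Three related problems are not solved here.

The first concerns poles with a fixed circulation outside $\frac12\Z$. Proposition \ref{p:upper} shows that the coefficient of $1/N$ is then strictly worse, but does not give its optimal value.

The second is the maximization of $\lambda_1$ when the poles are free to move in the whole of $\Omega$. One expects a two-dimensional arrangement, to which the transplantation \eqref{eq:phi} does not apply.

The third concerns minimal partitions. They correspond to critical configurations of half-integer poles, which need not be maximizers. The honeycomb conjecture for the largest eigenvalue of the cells has recently been proved by Zhang \cite{Zhang}. To our knowledge its counterpart for the sum of the eigenvalues remains open, and our results do not bear on it.

\end{document}
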